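\documentclass[letterpaper,12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\curl}{\mathrm{curl}}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
{\bf\LARGE One-loop renormalization and asymptotic freedom of the anisotropic conformal Ho\v{r}ava theory}
\vspace{10mm}

{\bf Abstract}
\end{center}
\begin{quotation}\small
We quantize the anisotropic conformal Ho\v{r}ava theory with a general conformal potential. In any spatial dimension $d\geq2$ we find a local Batalin-Fradkin-Vilkovisky gauge with a complete set of propagators, without breaking the Weyl symmetry, and we show that the irregular loops cancel. In $3+1$ dimensions we study the model whose potential is the square of the Cotton tensor plus the square of the conformal gradient of the curvature. We show that it is closed under one-loop renormalization and compute its two beta functions. Its anomaly is nonzero for all values of the couplings. The ratio of the couplings has an ultraviolet-attractive fixed point, $-9/908$, at which the model is asymptotically free. The only propagating modes are the two tensor gravitons.
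\end{quotation}

\section{Introduction}

The Ho\v{r}ava theory \cite{Horava} seeks a unitary and renormalizable quantum gravity by giving up the equivalence between time and space. Its gauge group consists of the diffeomorphisms that preserve a foliation (FDiff), which allows high spatial derivatives with only two time derivatives. The projectable version is renormalizable \cite{Barvinsky15}. Its one-loop flow is known in $2+1$ and $3+1$ dimensions, and it has asymptotically free fixed points \cite{Barvinsky17,BHS,BKS}. This version propagates a scalar mode in addition to the gravitons.

Less is known about the nonprojectable version \cite{BPS}, which has second-class constraints and an instantaneous mode. Bellor\'{\i}n, B\'orquez and Droguett quantized it in the Batalin-Fradkin-Vilkovisky (BFV) formalism \cite{BFV}, found that the loops of instantaneous (irregular) propagators cancel \cite{Cancel}, and presented an argument for its renormalization \cite{Renorm}. Blas et al.\ \cite{Blas} regard the problem at higher loops as open. They computed the one-loop running of the two kinetic couplings in $2+1$ dimensions. To our knowledge, no complete set of beta functions is available for a nonprojectable model in $3+1$ dimensions.

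Among the nonprojectable theories, those with anisotropic Weyl symmetry \cite{Horava} have few couplings and no scalar mode \cite{BD}. Their BFV quantization was developed in Ref.~\cite{BBD}, which is our starting point. There, a complete set of propagators was obtained only for $d=2$, where the theory has no local degrees of freedom. For $d=3$ the Weyl symmetry had to be broken explicitly, and the cancellation of the irregular loops was left as a question. An anomaly was anticipated by analogy with Lifshitz matter fields and holography \cite{Adam,Griffin}, but it was not computed. The same question had been raised in $2+1$ dimensions in Ref.~\cite{GGMY}.

In this paper we remove the restriction on the dimension and compute the one-loop quantum corrections in $3+1$ dimensions. The main result is the pair of beta functions (\ref{beta}) of the model (\ref{model}). This model needs no other one-loop counterterm, and it is asymptotically free when its second coupling is negative. The formulas of the projectable theory \cite{BHS,BKS} are singular at the conformal value of the kinetic coupling, so we perform a direct calculation and use them only as a check. Our statements on renormalization are limited to one loop.

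In section 2 we classify the conformal potentials. In section 3 we obtain the propagators. Section 4 contains the calculation of the divergences, and section 5 the beta functions and the anomaly. After the conclusions, an appendix gives the vertices and integrals.

\section{Anisotropic Weyl symmetry}

The action of the conformal theory is
\begin{equation}
S=\int dt\,d^dx\,\sqrt g N\Big(K_{ij}K^{ij}-\frac1dK^2-\mathcal V\Big),\qquad
K_{ij}=\frac{\dot g_{ij}-2\nabla_{(i}N_{j)}}{2N},
\label{action}
\end{equation}
where $\mathcal V$ is a parity-even local scalar built from $g_{ij}$ and $a_i=\partial_i\ln N$. It is invariant under
\begin{equation}
g_{ij}\to\Theta^2g_{ij},\qquad N\to\Theta^dN,\qquad N^i\to N^i
\label{weyl}
\end{equation}
if $\mathcal V\to\Theta^{-2d}\mathcal V$. The lapse can act as a compensator, a familiar device in this context (see \cite{Kluson,Griffin} for related constructions). Indeed, the metric
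\begin{equation}
\hat g_{ij}=N^{-2/d}g_{ij}
\end{equation}
is Weyl invariant, and the choice $\Theta=N^{-1/d}$ gives
\begin{equation}
\mathcal V[g,a]=N^{-2}\,\hat{\mathcal V}[\hat g],\qquad \hat{\mathcal V}[\hat g]\equiv\mathcal V[\hat g,0].
\label{class}
\end{equation}
The left-hand side does not change under constant rescalings of $N$, so $\hat{\mathcal V}$ has exactly $2d$ derivatives. Conversely, every curvature scalar with $2d$ derivatives defines a conformal potential through (\ref{class}). Thus (\ref{class}) is the complete classification.

The potential of Ref.~\cite{BBD} is $\hat{\mathcal V}\propto\hat R^d$, which has no quadratic part when $d\geq3$. This is not the generic situation. By the Bianchi identities and integration by parts, the terms quadratic in the curvature reduce to
\[
\zeta\hat R_{ij}(-\hat\nabla^2)^{d-2}\hat R^{ij}+\zeta'\hat R(-\hat\nabla^2)^{d-2}\hat R .
\]
We write $g_{ij}=\delta_{ij}+h_{ij}$, $N=1+n$, $\Delta=\partial_i\partial_i$ and $P_{ij}=\delta_{ij}-\partial_i\partial_j/\Delta$. The quadratic potential is then
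\begin{equation}
\mathcal V_2=\frac\zeta4h^{TT}_{ij}(-\Delta)^dh^{TT}_{ij}+\varrho\,u(-\Delta)^du,\qquad
u=P_{ij}h_{ij}-bn,
\label{V2}
\end{equation}
where $TT$ means transverse and traceless, $b=2(d-1)/d$, and $\varrho=\zeta'+d\zeta/(4(d-1))$. We assume $\zeta>0$ and $\varrho\neq0$.

For $d=3$ the general potential has five couplings \cite{BKS}. With $C_{ij}$ the Cotton tensor and $S_{ij}$ the traceless Ricci tensor,
\begin{equation}
\hat{\mathcal V}=\zeta\,\hat C_{ij}\hat C^{ij}+\varrho\,\hat\nabla_i\hat R\,\hat\nabla^i\hat R
+\alpha_1\hat R^3+\alpha_2\hat R\,\tr\hat S^2+\alpha_3\tr\hat S^3 .
\label{five}
\end{equation}
The model we study in detail has $\alpha_1=\alpha_2=\alpha_3=0$. In the original variables it reads
\begin{equation}
\mathcal V=\zeta\,C_{ij}C^{ij}+\varrho\,D_i\chi D^i\chi,\qquad
\chi=R-\tfrac29a_ia^i+\tfrac43\nabla_ia^i,\qquad
D_i\chi=\partial_i\chi+\tfrac23a_i\chi .
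\label{model}
\end{equation}

The Hamiltonian is $H_0=\int d^dx\,(N\pi^{ij}\pi_{ij}/\sqrt g+\sqrt gN\mathcal V)$. The constraints $G_a=(\mathcal H_i,\pi)$ generate the spatial diffeomorphisms and the Weyl transformations of $(g_{ij},\pi^{ij})$. The second-class constraints are $\theta_1=N\,\delta H_0/\delta N$ and $\theta_2=P_N$. Since $\theta_2$ commutes with itself and with $(g_{ij},\pi^{ij})$, the Dirac and Poisson brackets agree on functions of this pair. Moreover, $H_0$ is gauge invariant and stationary in $N$ when $\theta_1=0$, so its Dirac brackets with $G_a$ vanish there. Therefore the BRST charge $\Omega_B$ of Ref.~\cite{BBD} applies to every potential (\ref{class}).

\section{BFV quantization}

We denote the multipliers of $G_a$ by $m^a=(n^i,\mu)$, their momenta by $\Pi_a$, and the ghost pairs by $(C^a,\bar{\mathcal P}_a)$ and $(\bar C_a,\mathcal P^a)$. After eliminating $P_N$, the BFV action is \cite{BBD}
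\begin{align}
S=\int dt\Big[\int d^dx\Big(&\pi^{ij}\dot g_{ij}+\Pi_a\dot m^a+\bar{\mathcal P}_a\dot C^a+\mathcal P^a\dot{\bar C}_a+\mathcal A\theta_1+\bar\eta\frac{\delta\theta_1}{\delta N}\eta\Big)\nonumber\\
&-H_0-\{\Psi,\Omega_B\}_{\rm D}\Big],
\end{align}
with $\Psi=\int d^dx\,(\bar{\mathcal P}_am^a+\bar C_aF^a)$. The fields $\mathcal A,\eta,\bar\eta$ represent the measure of the second-class constraints.

Let $(\mathsf R\,m)_{ij}=2\partial_{(i}n_{j)}+\mu\delta_{ij}$ be the linearized gauge generator, with adjoint $\mathsf R^\dagger h=(-2\partial_jh_{ij},h_{jj})$. We choose
\begin{equation}
F=-\mathcal O\,(\Pi+\mathsf R^\dagger h),\qquad \mathcal O=\zeta(-\Delta)^d(\mathsf R^\dagger\mathsf R)^{-1}.
\end{equation}
This extends the gauges of Refs.~\cite{Barvinsky15,BBD} by mixing the two gauge symmetries. It is local, because
\begin{equation}
\mathcal O=\frac{\zeta(-\Delta)^{d-2}}{4(d-1)}
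\begin{pmatrix}-2(d-1)\Delta\delta_{ij}+(d-2)\partial_{i}\partial_j&-2\Delta\partial_i\\ 2\Delta\partial_j&4\Delta^2\end{pmatrix}.
\end{equation}
Integration over $\pi^{ij}$ and $\Pi_a$ gives, at quadratic order,
\[
\tfrac14|\dot h-\mathsf Rm|^2-\tfrac14(\dot m+\mathcal O\mathsf R^\dagger h)\,\mathcal O^{-1}(\dot m+\mathcal O\mathsf R^\dagger h).
\]
The cross terms add up to a total derivative. The operator $\mathsf R\mathcal O\mathsf R^\dagger$ is $\zeta(-\Delta)^d$ times the projector on the complement of the $TT$ modes, so it completes the first term of (\ref{V2}). With $\mathcal D=-\partial_t^2-\zeta(-\Delta)^d$ and $\theta_1=-2b\varrho(-\Delta)^du+\cdots$, we obtain
\begin{equation}
\mathcal L_2=\tfrac14h_{ij}\mathcal Dh_{ij}-\tfrac14m\,\mathcal O^{-1}\mathcal Dm+\bar C_a\mathcal DC^a
-\varrho\,(u+2b\mathcal A)(-\Delta)^du+2b^2\varrho\,\bar\eta(-\Delta)^d\eta .
\end{equation}
Setting $\mathcal T=i/(\omega^2-\zeta k^{2d}+i0)$, the propagators are
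\begin{equation}
\begin{gathered}
\langle h_{ij}h_{kl}\rangle=(\delta_{ik}\delta_{jl}+\delta_{il}\delta_{jk})\mathcal T,\qquad
\langle m^am^b\rangle=-2\mathcal O^{ab}\mathcal T,\qquad
\langle C^a\bar C_b\rangle=\delta^a_b\mathcal T,\\
\langle n\,h_{ij}\rangle=\frac2bP_{ij}\mathcal T,\qquad
\langle nn\rangle=\frac{2(d-1)}{b^2}\mathcal T,
\end{gathered}
\end{equation}
and
\begin{equation}
\langle\mathcal A\mathcal A\rangle=\langle n\mathcal A\rangle=\langle\eta\bar\eta\rangle=\frac{i}{2b^2\varrho\,k^{2d}} .
\label{irregular}
\end{equation}
Every field has a propagator in every $d\geq2$. Except for those in (\ref{irregular}), they all have the same regular denominator.

The argument of Ref.~\cite{Cancel} on the irregular loops can now be applied. In the canonical action, $n$ enters only through $H_0$ and $\theta_1$. Since $\varrho\neq0$, the equation $\theta_1=0$ has a unique perturbative solution $n_*[g,\pi]$, and
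\begin{equation}
\int\mathcal Dn\,\delta(\theta_1)\det\frac{\delta\theta_1}{\delta N}\,e^{-i\int dt\,H_0[n]}=e^{-i\int dt\,H_0[n_*]} .
\end{equation}
The right-hand side contains only trees of instantaneous lines. In terms of diagrams, $\langle uu\rangle=0$ and each vertex has at most one $\mathcal A$ leg. Hence a closed loop of bosonic instantaneous lines is made of $\langle u\mathcal A\rangle$ lines alone, and it cancels against the $\eta$ loop with the same attachments. This holds inside any diagram, to all orders.

\section{One-loop divergences}

\subsection{General structure}

From now on $d=3$, and we use Euclidean time $\tau$. The on-shell effective action does not depend on the gauge \cite{BFV,Kallosh}, so we may use a canonical one. We fix $N=1$ and drop the hats. The Lagrangian is $\sqrt g\,(\kappa_{ij}\kappa^{ij}+\mathcal V)$, where $\kappa_{ij}$ is the traceless part of $K_{ij}$. We parametrize the metric as
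\begin{equation}
g=e^{2\sigma}E\,e^{\psi}E^T,\qquad \psi_{ii}=0,\qquad \nabla_j\psi_{ij}=0,
\end{equation}
where $E$ is the background dreibein. In what follows, curvatures and covariant derivatives are those of the background.

Neither $\sigma$ nor the shift perturbation $n^i$ has time derivatives. Their determinants, the ghost determinant and the measure are all proportional to $\delta(0)$ in time. These terms cancel in the total, since solving the constraints leaves a Liouville integral over the two polarizations of $\psi$. We therefore eliminate $\sigma$ and $n^i$ by their linear equations and discard frequency integrals of polynomials. We assume an infrared regulator, and we drop power divergences.

After the frequency integral, a one-loop diagram can diverge only at large spatial momentum $k$. There the integrand has an expansion in homogeneous functions of $k$, whose coefficients are polynomials in derivatives of the background. The coefficient of $\ln\Lambda$, with $\Lambda$ the momentum cutoff, is the angular integral of the term of degree $-3$. It is thus local, even in the presence of instantaneous lines. It is a noncommutative residue \cite{Wodzicki}, so it is cyclic and independent of the form of the cutoff. We denote it by $[\,\cdot\,]$.

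We give dimension one to $\partial_i$ and three to $\partial_\tau$. Only background expressions of dimension six contribute. Covariance and parity leave
\begin{equation}
[\Gamma_1]=\int d\tau\,d^3x\,\sqrt g\,\big(a\,\kappa_{ij}\kappa^{ij}+a'K^2+\mathcal U\big),
\end{equation}
with $\mathcal U$ of the form (\ref{five}). On the background $g_{ij}=e^{2\phi(\tau)}\delta_{ij}$, the Lagrangian of $\psi$ is $\frac14(e^{3\phi}\dot\psi^2+\zeta e^{-3\phi}k^6\psi^2)$. In the time $d\tau'=e^{-3\phi}d\tau$ it does not depend on $\phi$; hence $a'=0$. The general theory (\ref{five}) is therefore renormalizable at one loop.

The field equation of the constant mode of $\sigma$ is $\int\sqrt g\,(\kappa_{ij}\kappa^{ij}-\mathcal V)=0$. As in the projectable theory \cite{BHS}, the gauge-independent quantity is then
\begin{equation}
\mathcal B=\mathcal U+a\mathcal V .
\label{Bdef}
\end{equation}
We now compute $a$ and $\mathcal U$ for the model (\ref{model}). On a static background the shift decouples. The quadratic Lagrangian is $\frac14(\dot\psi^2+\psi\Omega^2\psi)$, and $\Gamma_1=\frac12\int d\tau\,\Tr\,\Omega$. In flat space each normalized polarization has
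\begin{equation}
\omega=\sqrt\zeta\,k^3,\qquad\langle\psi\psi\rangle=1/\omega,\qquad\langle\dot\psi\dot\psi\rangle=-\omega
\label{free}
\end{equation}
at equal times. We use $[\int d^3k\,(2\pi)^{-3}k^{-3}]=1/(2\pi^2)$.

\subsection{The kinetic term}

We take flat slices with $E=e^{\kappa\tau}$, where $\kappa$ is a constant, symmetric and traceless matrix. Relative to the direction $\hat k$, this matrix has a longitudinal component $\kappa_\parallel$, a transverse vector $v$, and a transverse traceless part $s$. Their angular averages are
\begin{equation}
\overline{\kappa_\parallel^2}=\tfrac2{15}|\kappa|^2,\qquad
\overline{v^2}=\tfrac15|\kappa|^2,\qquad
\overline{|s|^2}=\tfrac25|\kappa|^2 .
\label{averages}
\end{equation}
We define $M_{ij}=\partial_jn_i$ and $Ln=M+M^T-\frac23\tr M$. In an orthonormal frame, twice the traceless extrinsic curvature of the perturbed metric is
\begin{equation}
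2\kappa+\dot\psi-Ln+\tfrac14[\psi,[\psi,\kappa]]-n^i\partial_i\psi-\tfrac12[\psi,M-M^T]+\cdots .
\end{equation}
The direction $\hat k$ rotates with velocity $-v$. Thus $\dot\psi$ has a transverse part $D\psi$ and a mixed part $\psi v$. For a Fourier mode we write $M_{ij}=w_i\hat k_j$. The terms that contribute at order $\kappa^2$ are
\begin{align}
\mathcal L_2={}&\tfrac14\big(|D\psi|^2+\omega^2|\psi|^2\big)+\tfrac14|[s,\psi]|^2+\tfrac12|\psi v|^2
+\tfrac12|\psi v-w_\perp|^2-w_\perp\!\cdot\psi v\nonumber\\
&+\tfrac23w_\parallel^2+w_\parallel\,s\cdot\psi+3\sigma\,s\cdot D\psi+16\varrho k^6\sigma^2 .
\end{align}
Eliminating $w$ and $\sigma$ leaves the first term plus
\begin{equation}
\delta\mathcal L=\tfrac14|[s,\psi]|^2-|\psi v|^2-\tfrac38(s\cdot\psi)^2-\frac{9\,(s\cdot D\psi)^2}{64\varrho k^6}.
\end{equation}
The sums of $|[s,\psi]|^2$, $|\psi v|^2$ and $(s\cdot\psi)^2$ over the two polarizations are $2|s|^2$, $v^2$ and $|s|^2$. In addition, each oscillator contributes the second-order WKB term $\dot\omega^2/(16\omega^3)$, with $\dot\omega=-3\kappa_\parallel\omega$. Using (\ref{free}) and (\ref{averages}),
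\begin{equation}
a|\kappa|^2=\frac1{2\pi^2\sqrt\zeta}\;\overline{\Big(\tfrac98\kappa_\parallel^2+\tfrac18|s|^2-v^2+\frac{9\zeta}{64\varrho}|s|^2\Big)},
\qquad
a=\frac{9\sqrt\zeta}{320\pi^2\varrho}.
\label{a}
\end{equation}

We may compare this with the projectable theory. In Eq.~(43) of Ref.~\cite{BHS} we set $2G=1$, $\nu_5=\zeta$ and $8\nu_4+3\nu_5=8\varrho$, and expand around $\lambda=1/3$. The term of order $(1-3\lambda)^0$ in $\beta_G/(2G^2)$ equals (\ref{a}) plus a gauge-dependent constant that does not involve $\varrho$.

\subsection{Conformally flat slices}

Let $W$ be the gravitational Chern-Simons action, normalized so that its gradient is $2C_{ij}$. We denote by $\mathsf W$ its Hessian in $\psi$, taken on all traceless tensors, and by $P$ the $TT$ projector. We set $H=P\mathsf WP$. In flat space $H_0=\curl^3$, with eigenvalues $\pm k^3$ on the helicities $\pm2$. (In this section and in the appendix, $H_0$ denotes this operator.)

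We take the static metric $g_{ij}=e^{2\phi}\delta_{ij}$ on a torus. Since $C_{ij}=0$, the Cotton term contributes $\zeta H^2$ to $\Omega^2$. We first show that
\begin{equation}
\big[\Tr|H|\big]=0 .
\label{zero}
\end{equation}
By the conformal invariance of $W$, the nonzero spectrum of $H$ is that of $e^{-3\phi}H_0$. It is therefore the spectrum of $X=H_0\,e^{-3\phi}$ compressed to the flat $TT$ modes. We split $X$ into helicity blocks. The overlap of opposite helicities with momenta $k$ and $k'$ has modulus $\sin^4(\vartheta/2)$, where $\vartheta=O(|k-k'|/k)$ is the angle between them. Hence the off-diagonal blocks are of order $k^3k^{-4}=k^{-1}$. They first affect $\Tr|X|$ at second order, through a term of order $k^{-5}$, which converges. The two diagonal blocks have spectra of definite sign. They give $\Tr(|H_0|e^{-3\phi})$, which is $\int e^{-3\phi}$ times a pure power divergence. This proves (\ref{zero}).

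Next we consider the $\varrho$ term. We trade $\sigma$ for the linearized scalar curvature,
\begin{equation}
r=-S\cdot\psi-4\nabla^2\sigma-2R\sigma .
\label{r}
\end{equation}
Let $R^{(2)}$ be the part of the scalar curvature that is quadratic in $\psi$. The second-order variation of $\sqrt g\,(\nabla R)^2$ is
\begin{equation}
(\nabla r)^2+2\nabla R\cdot\nabla R^{(2)}+\tfrac12(\psi^2)^{ij}\nabla_iR\nabla_jR+2r\,\psi^{ij}\nabla_i\nabla_jR+\cdots ,
\label{rhoterm}
\end{equation}
where we have used the transversality of $\psi$. The omitted terms contain $\nabla R$ and $\sigma\simeq(r+S\cdot\psi)/(4k^2)$. After integration by parts, their $\psi\psi$ part has background dimension at least eight. All the sources of $r$ have dimension at least four, so eliminating $r$ also produces dimension eight or higher. Only the expectation values of the second and third terms of (\ref{rhoterm}) remain.

From (\ref{free}), $[\langle(\psi^2)^{ij}\rangle]=g^{ij}/(3\pi^2\sqrt\zeta)$. The quantity $[\langle R^{(2)}\rangle]$ is a local scalar of dimension two. It is thus a multiple of $R$, which we fix on the unit three-sphere. The $TT$ harmonics have $\curl=\pm j$ with $j\geq3$, $-\nabla^2=j^2-3$, and total multiplicity $2(j^2-4)$ \cite{Rubin}. On them $\delta S_{ij}=\frac12(j^2-1)\psi_{ij}$, so that $\omega=\sqrt\zeta\,j(j^2-1)$ and $\int R^{(2)}=-\frac14(j^2-1)\int|\psi|^2$. Then
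\begin{equation}
\Big[\int\langle R^{(2)}\rangle\Big]=-\frac1{2\sqrt\zeta}\Big[\sum_j\frac{j^2-4}{j}\Big]=\frac2{\sqrt\zeta},
\qquad
[\langle R^{(2)}\rangle]=\frac{R}{6\pi^2\sqrt\zeta},
\end{equation}
since the volume is $2\pi^2$ and $R=6$. We conclude that on conformally flat slices
\begin{equation}
\mathcal U=\frac{\varrho}{2\pi^2\sqrt\zeta}\,\nabla_iR\nabla^iR .
\label{Uflat}
\end{equation}

Equation (\ref{Uflat}) fixes four of the five coefficients of $\mathcal U$. To see this we take $\phi=\phi(z)$. The Schouten tensor has eigenvalues $e^{-2\phi}(-\phi''+\frac12\phi'^2,-\frac12\phi'^2,-\frac12\phi'^2)$. If $s_1,s_2,s_3$ are their elementary symmetric functions, the cubic invariants are spanned by $s_1^3$, $s_1s_2$ and $s_3$. The integrals of $(\nabla R)^2$ and of these three invariants begin, respectively, with
\[
16\int\phi'''^2,\qquad-\int\phi''^3,\qquad-\int\phi''^2\phi'^2,\qquad-\frac1{40}\int\phi'^6 .
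\]
These are of different orders in $\phi$, so the four functionals are independent. In particular, no cubic term is generated.

\subsection{The Cotton term}

For the last coefficient we take $E=e^{\bar h/2}$, where $\bar h$ is a static $TT$ wave of positive helicity and wave number $q$. To first order, $S=\frac12q^2\bar h$ and $C=\frac12q^3\bar h$. At order $\bar h^2$ only the Cotton term of $\mathcal U$ survives.

At $\sigma=0$, the second-order variation of $4\int\sqrt g\,C_{ij}C^{ij}$ is $\|\mathsf W\psi\|^2+\psi Y\psi$. Here $Y$ is a differential operator, given by the third derivative of $W$ contracted with $2C$. On $TT$ modes this gives
\begin{equation}
\Omega^2=\zeta\,(H^2+Z^\dagger Z+Y),\qquad Z=(1-P)\mathsf WP .
\end{equation}
The operator $Z$ is of order zero and proportional to $C$, as shown in the appendix.

The Cotton term scales as $e^{-3\sigma}$. The terms with $\sigma$ are therefore $\varrho(\nabla r)^2-3\zeta\sigma\,C\cdot H\psi$, with $\sigma=(r+S\cdot\psi)/(4p^2)$ and $p$ the wave number of $\sigma$. Eliminating $r$ we get
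\begin{equation}
\delta\mathcal L=-\frac{3\zeta}{4p^2}(C\cdot H\psi)(S\cdot\psi)-\frac{9\zeta^2}{64\varrho\,p^6}(C\cdot H\psi)^2 .
\end{equation}
The expansion of $\frac12\Tr\,\Omega$ up to dimension six involves six traces. We write the logarithmic coefficient of each one as $(4J/\pi^2)\int C_{ij}C^{ij}$. In the last two, a quadratic form in $\psi$ stands for its operator. The appendix gives
\begin{equation}
\begin{array}{lll@{\qquad}lll}
\Tr|H| &:& J_1=-\frac{31}{160}, & \Tr\,Z^\dagger Z|H|^{-1} &:& J_2=\frac18,\\[1ex]
\Tr\,Y|H|^{-1} &:& J_3=-\frac95, & \Tr\,Y^2|H|^{-3} &:& J_4=\frac3{10},\\[1ex]
\Tr\,\dfrac{(C\cdot H\psi)(S\cdot\psi)}{p^2|H|} &:& J_5=\frac1{15}, & \Tr\,\dfrac{(C\cdot H\psi)^2}{p^6|H|} &:& J_6=\frac1{20}.
\end{array}
\label{Js}
\end{equation}
The coefficient of $C_{ij}C^{ij}$ in $\mathcal U$ is then
\begin{equation}
\frac{4\sqrt\zeta}{\pi^2}\Big(\frac{J_1}2+\frac{J_2+J_3}4-\frac{J_4}{16}-\frac{3J_5}4-\frac{9\zeta J_6}{64\varrho}\Big)
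=-\frac{187\sqrt\zeta}{80\pi^2}-\frac{9\zeta^{3/2}}{320\pi^2\varrho}.
\label{UC}
\end{equation}

\section{Beta functions and anomaly}

By inserting (\ref{a}), (\ref{Uflat}) and (\ref{UC}) in (\ref{Bdef}), we obtain the complete one-loop divergence. In the original variables,
\begin{equation}
\mathcal B=-\frac{187\sqrt\zeta}{80\pi^2}\,C_{ij}C^{ij}+\frac{160\varrho+9\zeta}{320\pi^2\sqrt\zeta}\,D_i\chi D^i\chi .
\label{B}
\end{equation}
The terms in $1/\varrho$, computed on two different backgrounds, have canceled. The divergence has the form of the potential (\ref{model}), so the model is closed under one-loop renormalization.

The kinetic counterterm is removed by a constant rescaling of $N$. The potential then runs with the momentum scale $k_*$ as $d\mathcal V/d\ln k_*=-\mathcal B$, that is,
\begin{equation}
\boxed{\;\beta_\zeta=\frac{187}{80\pi^2}\sqrt\zeta,\qquad
\beta_\varrho=-\frac{160\varrho+9\zeta}{320\pi^2\sqrt\zeta}\;}
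\label{beta}
\end{equation}
After the rescaling $t\to t/\sqrt\zeta$, the action is $\sqrt\zeta$ times a functional that depends only on $\varrho/\zeta$. At a fixed ratio, the loop parameter is therefore $\zeta^{-1/2}$. The solution of (\ref{beta}) is
\begin{equation}
\sqrt\zeta=\sqrt{\zeta_0}+\frac{187}{160\pi^2}\ln\frac{k_*}{k_0},\qquad
\frac\varrho\zeta+\frac9{908}=\Big(\frac{\varrho_0}{\zeta_0}+\frac9{908}\Big)\Big(\frac{\zeta_0}{\zeta}\Big)^{227/187}.
\end{equation}
Every trajectory with $\varrho_0<0$ keeps $\varrho<0$ toward the ultraviolet. The ratio approaches $-9/908$ and the loop parameter goes to zero, so these trajectories are asymptotically free. A negative $\varrho$ does not introduce a ghost or a tachyon around flat space. The linearized constraint sets $u=0$, and the quadratic physical Hamiltonian is positive for $\zeta>0$. If $\varrho_0>0$, the flow reaches $\varrho=0$ at a finite scale. There the propagators (\ref{irregular}) are singular and perturbation theory fails.

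We turn to the anomaly. In a scheme that preserves all of FDiff, the subtraction scale is measured with $g_{ij}$. A constant Weyl transformation then has the same effect as $k_*\to\Theta k_*$, so on shell
\begin{equation}
\delta\Gamma=\ln\Theta\int d\tau\,d^3x\,\sqrt gN\,\mathcal B .
\end{equation}
Local FDiff-invariant functionals of dimension six are invariant under constant $\Theta$, hence no such counterterm can cancel this variation. The first coefficient of (\ref{B}) never vanishes. Thus the anomaly expected in Ref.~\cite{BBD} is present for all $\zeta>0$ and $\varrho\neq0$. It is also present for generic values of the five couplings (\ref{five}), because $\mathcal B$ is a polynomial in $\alpha_1,\alpha_2,\alpha_3$.

The anomaly does not spoil the quantization. If the scale is measured with $\hat g_{ij}$, the lapse does not appear separately and the local Weyl symmetry is exact. What is broken in this scheme is the reparametrization $t\to f(t)$, under which $\hat g_{ij}$ is rescaled by $\dot f^{-2/3}$. With the boundary condition $N\to1$, these reparametrizations are not gauge transformations \cite{Renorm}. The gauge group of the BFV theory is therefore preserved at one loop, and the anomaly appears as the running (\ref{beta}).

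\section{Conclusions}

We have found that the anisotropic conformal Ho\v{r}ava theory has complete Feynman rules in every dimension, once the conformal potential is generic. The irregular loops cancel as they do in the nonconformal theory.

In $3+1$ dimensions, the model with two couplings is closed under one-loop renormalization. The reason is that, on conformally flat slices, the two helicities of the Cotton operator mix too weakly to produce a logarithm. The model is anomalous, it is asymptotically free for $\varrho<0$, and it propagates only the two tensor modes.

Several questions remain. We have not computed the running of the cubic couplings away from $\alpha_1=\alpha_2=\alpha_3=0$, so the attractiveness of the fixed point is established only in the $(\zeta,\varrho)$ plane. Our locality argument is specific to one loop. At higher orders one must examine the subdivergences with instantaneous lines \cite{Blas}, as well as the possible generation of the cubic terms and of $\hat K^2$.

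\appendix
\section{Vertices and integrals}

\subsection*{Vertices}

We use the helical basis for triads of waves (see \cite{Waleffe}). Let $k_1+k_2+k_3=0$, let $\nu$ be the unit normal to these momenta, and let $\lambda_j=\pm|k_j|$ be the eigenvalues of the curl. The polarization tensors are $\epsilon_j\epsilon_j$, with $\epsilon_j=(\nu\times k_j/\lambda_j+i\nu)/\sqrt2$. We define $A=\nu\cdot(k_1\times k_2)$, and we denote by $e_1,e_2,e_3$ the elementary symmetric functions of the $\lambda_j$. Up to cyclic permutations,
\begin{equation}
\begin{gathered}
\epsilon_1\cdot\epsilon_2=\frac{\lambda_3^2-(\lambda_1+\lambda_2)^2}{4\lambda_1\lambda_2},\qquad
\epsilon_1\cdot k_2=-\epsilon_1\cdot k_3=\frac{A}{\sqrt2\lambda_1},\\
T\equiv(\epsilon_1\cdot\epsilon_2)(\epsilon_2\cdot\epsilon_3)(\epsilon_3\cdot\epsilon_1)=-\frac{A^2e_1^2}{16e_3^2}.
\end{gathered}
\end{equation}
The last equality uses Heron's formula, $4A^2=e_1\prod_j(e_1-2\lambda_j)$.

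In terms of the spin connection, $W=2\int(\omega^ad\omega^a+\frac13\varepsilon_{abc}\omega^a\omega^b\omega^c)$. For the dreibein $e^U$, the torsion equation gives $\omega=(B^T-\frac12\tr B)e^U$ with $B=(\curl\,e^U)e^U$. If $U=\psi/2$ is $TT$ and $V=\curl\,U$, then
\[
\omega=V+UV+VU+\tfrac12(\curl\,U^2)^T-\tfrac12\tr(UV)+\cdots .
\]
The quadratic and cubic parts of $W$ are $\frac12\int\psi\cdot\curl^3\psi$ and
\[
2\int\tr\big(4UV\,\curl\,V+U^2\,\curl^2V+\tfrac23V^3\big).
\]
The vertex of three $TT$ modes is therefore
\begin{equation}
\mathsf W_1=\tfrac12T\,(e_1^3-e_1e_2-e_3).
\label{vertex}
\end{equation}
To first order in $\bar h$, $Y_1=q^3\mathsf W_1$.

We assign the legs $1$ and $3$ to $\psi$ and $\bar h$. Leg $2$ may also be longitudinal. On the background, a diffeomorphism $\xi$ acts as $\delta\psi=L\xi+\xi^i\partial_i\bar h+\frac12[\bar h,M-M^T]$, where now $M_{ij}=\partial_j\xi_i$. Let $\Phi$ be the overlap of $\psi$ with the last two terms, divided by $|L\xi|$. Explicitly,
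\begin{equation}
|L\xi|\,\Phi=i(\epsilon_1\cdot\epsilon_3)\big\{(\epsilon_1\cdot\epsilon_3)(\xi\cdot k_3)+(\xi\cdot\epsilon_3)(k_2\cdot\epsilon_1)-(\xi\cdot\epsilon_1)(k_2\cdot\epsilon_3)\big\}.
\end{equation}
Let $\Phi'$ be the same expression with $1\leftrightarrow3$. The invariance of $W$ fixes the vertex with a normalized longitudinal leg to be $-\lambda_1^3\Phi-q^3\Phi'$. A mode that is $TT$ on the background has a flat longitudinal component $-\Phi$. Hence the matrix element of $Z$ is $-q^3\Phi'$.

We set $\lambda_1=1$, $\lambda_3=q$, and $p^2=|k_2|^2=1+q^2-2qx$. Then $|\epsilon_1\cdot\epsilon_3|=f\equiv(1+x)/2$ and $A^2=4q^2f(1-f)$. For $\xi=\epsilon_2$ we have $|L\xi|^2=2p^2$, $\Phi'=-\Phi$ and $|L\xi|^2|\Phi|^2=f^2A^2e_1^4/(32e_3^2)$. For $\xi=k_2$ we have $|L\xi|^2=\frac83p^4$, and only the first term of $\Phi$ contributes. The sums over the three choices of $\xi$ are
\begin{equation}
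\begin{gathered}
\textstyle\sum|\Phi|^2=Q+\frac38q^2f^4X_1^2,\qquad
\sum\Phi^*\Phi'=-Q-\frac38qf^4X_0X_1,\\[.5ex]
\textstyle\sum|\Phi'|^2=Q+\frac38f^4X_0^2,
\end{gathered}
\end{equation}
where, with $T_n$ the Chebyshev polynomials and $y=4q/(1+q)^2$,
\begin{equation}
\begin{gathered}
X_0=\frac{1-qx}{p^2}=\sum_{n\geq0}q^nT_n(x),\qquad X_1=\frac{x-q}{p^2}=\sum_{n\geq0}q^nT_{n+1}(x),\\
Q=\frac{f^3(1-f)}8\Big(1+\frac6{1-yf}+\frac1{(1-yf)^2}\Big).
\end{gathered}
\end{equation}

\subsection*{Integrals}

We denote by $\langle\,\cdot\,\rangle_n$ the coefficient of $q^n$, averaged over $x\in[-1,1]$. The opposite helicity of $\psi$ corresponds to $q\to-q$ and gives the same $q^6$ term. Since $C_{ij}C^{ij}=q^6|\bar h|^2/4$, each $J$ in (\ref{Js}) is $\langle\,\cdot\,\rangle_6$ of its integrand.

The average of $Q$ is $\frac1{20}+\frac18\sum_{n\geq1}\frac{(n+7)\,y^n}{(n+4)(n+5)}$. The coefficient of $q^l$ in $y^n$ is $4^n(-1)^{l-n}\binom{l+n-1}{l-n}$. Thus $\langle Q\rangle_0=\frac1{20}$, $\langle Q\rangle_3=\frac4{35}$ and $\langle Q\rangle_6=\frac7{165}$. The averages of $f^4x^l$ for $l=0,1,2,3,4,6$ are $\frac15,\frac2{15},\frac{11}{105},\frac3{35},\frac{23}{315},\frac{13}{231}$. With them,
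\begin{equation}
\begin{gathered}
\langle f^4X_1^2\rangle_1=\langle f^4(4x^3-2x)\rangle_0=\tfrac8{105},\qquad
\langle f^4X_0X_1\rangle_2=\langle f^4(8x^3-5x)\rangle_0=\tfrac2{105},\\
\langle f^4X_1^2\rangle_4=\langle f^4(80x^6-112x^4+39x^2-2)\rangle_0=\tfrac1{99}.
\end{gathered}
\end{equation}
Therefore,
\begin{equation}
\begin{gathered}
\textstyle\langle\sum|\Phi|^2\rangle_3=\frac17,\qquad\langle\sum|\Phi|^2\rangle_6=\frac{61}{1320},\qquad\langle\sum|\Phi'|^2\rangle_0=\frac18,\\[.5ex]
\textstyle\langle\sum\Phi^*\Phi'\rangle_0=-\frac1{20},\qquad\langle\sum\Phi^*\Phi'\rangle_3=-\frac{17}{140}.
\end{gathered}
\end{equation}
We obtain at once $J_2=\langle\sum|\Phi'|^2\rangle_0=\frac18$, $J_5=\frac14\langle f^4/p^2\rangle_1=\frac1{15}$, and $J_6=\frac14\langle f^4\rangle_0=\frac1{20}$.

For $J_1$ we apply second-order perturbation theory to the helicity $\pm2$ eigenvalues of $\mathsf W$. Then we subtract the shift $Z^\dagger Z/|H|$, which is absent in $H$. The vertex of order $\bar h^2$ is a polynomial in $k$, contracted with a projector of degree zero, so it gives no logarithm. Transitions between equal helicities cancel in the trace. For a helicity flip, $\lambda_2=-p$, Eq.~(\ref{vertex}) gives $\mathsf W_1=-\frac12q^3f^3(1-f)(1+2f)+O(q^4)$. Hence
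\begin{equation}
J_1=\Big\langle\frac{\mathsf W_1^2}{1+p^3}+\sum|\Phi|^2+2q^3\sum\Phi^*\Phi'\Big\rangle_6
=\frac{107}{36960}+\frac{61}{1320}-\frac{17}{70}=-\frac{31}{160}.
\end{equation}

For equal helicities it is convenient to set $\lambda_{1,2}=1\pm qz/2$. The measure is then $\lambda_1\lambda_2\,dz/2$ on $[-1,1]$, and
\begin{equation}
\mathsf W_1=-\frac{(1-z^2)(4-q^2)(2+q)^2}{128\lambda_1^2\lambda_2^2}\Big(6+6q+4q^2+q^3+\tfrac12(1+q)q^2z^2\Big).
\end{equation}
At $q=0$ this is $-\frac34(1-z^2)$, and the average of its square is $J_4=\frac3{10}$.

The trace $J_3$ has three parts. The first combines $Y_1$ with the first-order change of $|H|^{-1}$ between equal helicities; flips are of higher order in $q$. Its integrand is $-q^3\mathsf W_1^2/(\lambda_1\lambda_2)^3$. Including the measure,
\begin{equation}
\frac{\mathsf W_1^2}{\lambda_1^2\lambda_2^2}=\frac9{16}(1-z^2)^2\exp\Big(4q+\frac{5z^2-2}3q^2-\frac{q^3}6+O(q^4)\Big).
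\end{equation}
The coefficient of $q^3$ is $\frac3{32}(1-z^2)^2(47+40z^2)$, so this part equals $-\frac{369}{140}$.

The second part comes from the change of the projector $P$. It is
\[
\textstyle\big\langle2q^3\sum\Phi^*(\Phi+q^3\Phi')\big\rangle_6=2\big(\frac17-\frac1{20}\big)=\frac{13}{70}.
\]

The third part is the tadpole of $Y$ at order $\bar h^2$. This vertex is a polynomial in $k$, and only its $k^0$ term gives a logarithm. We may thus take $\psi$ constant, with components $(\psi_\parallel,v,s)$ relative to the direction of the background wave. The metric $e^{\bar h/2}e^\psi e^{\bar h/2}$ is the flat metric $e^\psi$ perturbed by $\bar h+\frac18[\psi,[\psi,\bar h]]$. In this flat metric the wave number is $q\exp(-\frac12\psi_\parallel+\frac14v^2)$. The direction of the wave rotates by $|v|/2$, which multiplies the helicity projection of $\bar h$ by $1-\frac14v^2$. Also, $|[\psi,\bar h]|^2=(|s|^2+v^2)|\bar h|^2$. The form $\psi Y\psi$ is twice the overlap of $2C$ with its second-order variation, so
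\begin{equation}
\psi Y\psi=2q^6|\bar h|^2\Big(\tfrac98\psi_\parallel^2+\tfrac34v^2-\tfrac14v^2+\tfrac18(|s|^2+v^2)\Big).
\end{equation}
With the averages (\ref{averages}) this part is $\frac{13}{20}$. Adding the three parts,
\begin{equation}
J_3=-\frac{369}{140}+\frac{13}{70}+\frac{13}{20}=-\frac95 .
\end{equation}

\end{document}
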